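\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lw}{lw}

\title{\textbf{Clifford algebras of higher degree are detected by their irreducible representations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Clifford algebra of a form $f$ of degree $d$ is the universal algebra in which $f$ is the $d$-th power of a linear form. We prove that if $d\geq 3$ and $f$ has at least two variables, then the finite-dimensional irreducible representations of this algebra separate its elements. There is no hypothesis on the singularities of $f$ or on the characteristic. We also show that the algebra is prime, and that its center consists of scalars unless $f$ is a binary cubic. Finally, we prove that the generic Clifford algebra is a domain in every degree and in any number of variables.
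\end{abstract}

\section*{Introduction}

Roby \cite{Ro} attached a Clifford algebra to a form $f$ of degree $d$ in $n$ variables. Its structure is well understood in two cases. For $d=2$ it is the classical Clifford algebra. For a nondegenerate binary cubic in characteristic other than $2$ and $3$, Haile \cite{Ha} proved that it is an Azumaya algebra over the coordinate ring of an affine elliptic curve. In all other cases with $n\geq2$ the algebra has exponential growth, and work on it has concentrated on its finite-dimensional representations. These exist by results of Childs \cite{Ch} and Backelin--Herzog \cite{BH}. The representations of smallest dimension define a quotient algebra, which is studied in \cite{Ku,KL}.

This leaves basic questions about the Clifford algebra itself. Is it determined by its irreducible representations, or do they all satisfy further relations? What is its center? Does the Clifford algebra of the generic form have zero divisors? To our knowledge these questions have been open outside the two cases above, although we have not seen them stated as formal conjectures. We answer all three, in the more general setting introduced by Pappacena \cite{Pa}.

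\begin{definition*}
Let $R$ be a commutative ring, and let $\Phi\in R[t,a_1,\dots,a_n]$ be homogeneous of degree $d$ and monic in $t$. Put $X=a_1x_1+\dots+a_nx_n$, where the $a_i$ are central. The \emph{Clifford algebra} $C_\Phi$ is the quotient of the free algebra $R\langle x_1,\dots,x_n\rangle$ by the coefficients of the monomials in $a_1,\dots,a_n$ in $\Phi(X,a)$.
\end{definition*}

Roby's algebra is the case $\Phi=t^d-f(a)$. Over a field, finite-dimensional $C_\Phi$-modules correspond to Ulrich sheaves on the hypersurface $\{\Phi=0\}\subset\PP^n$ \cite{VdB,KL}. Our main result follows from Theorem \ref{thm:separate}.

\begin{thmA}
Let $R$ be an algebraically closed field, and let $d\geq3$ and $n\geq2$. Then every nonzero element of $C_\Phi$ acts nontrivially in some finite-dimensional irreducible representation.
\end{thmA}

This is a Nullstellensatz. If a noncommutative polynomial vanishes on every irreducible tuple of matrices satisfying $\Phi(\sum a_iA_i,a)=0$, then it lies in the two-sided ideal of these equations. The statement fails for $d=2$, as the exterior algebra shows. For $d\geq3$ it holds even when $\Phi=t^d$.

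One consequence is that $C_\Phi$ has irreducible representations of arbitrarily large finite dimension whenever $d\geq3$ and $(n,d)\neq(2,3)$ (Corollary \ref{cor:unbounded}). This was proved by Van den Bergh \cite{VdB} for nondegenerate binary forms of degree at least $4$. For nondegenerate ternary cubics it is deduced in \cite{CKM} from the work of Casanellas and Hartshorne \cite{CH} on stable Ulrich bundles. Those proofs use the geometry of curves and of cubic surfaces.

We first prove Theorem A for $\Phi=t^d$. A graded module is then a chain of matrices of linear forms in which any $d$ consecutive matrices have product zero. A finite chain is a nilpotent module. Suppose, however, that its two ends are one-dimensional, and that the first two matrices have product zero, as do the last two. Since $d\geq3$, we may then identify the ends, and the resulting module is no longer nilpotent. We show that enough such chains exist.

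To pass to an arbitrary $\Phi$ we use the graded tensor product of \cite{Ch,BH}. We also use an observation of Kulkarni, Mustopa and Shipman \cite{KMS}, which turns a linear $d$-th root of $\Phi$ into a solution of $\Phi(A,a)=0$.

The same analysis of words determines the center.

\begin{thmB}
Let $R$ be an integral domain, and let $d\geq3$ and $n\geq2$. Then $C_\Phi$ is a prime ring. If $(n,d)\neq(2,3)$, its center is $R$.
\end{thmB}

Over an algebraically closed field $C_\Phi$ always has zero divisors (Remark \ref{rmk:zerodiv}). They disappear once $n$ of the coefficients are generic.

\begin{thmC}
Let $R$ be an integral domain, let $d\geq2$, and let $c_1,\dots,c_n$ be indeterminates. For every $\Phi$, the Clifford algebra of $\Phi-\sum_i c_ia_i^d$ over $R[c_1,\dots,c_n]$ is a domain. In particular, the Clifford algebra of the generic form of degree $d$ in $n$ variables is a domain.
\end{thmC}

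For generic quadratic forms in characteristic other than $2$, this is contained in a theorem of Aubry and Lemaire \cite{AL}. The generic binary cubic is treated in \cite{WW}. Our proof views the graded tensor product as a comultiplication and applies Kharchenko's quantum Poincar\'e--Birkhoff--Witt theorem \cite{Kh}. We do not determine which individual forms over a non-closed field give domains.

\subsection*{Notation and Conventions}

Throughout, $n\geq2$ and $d\geq2$. The letter $\bk$ denotes an algebraically closed field of any characteristic, and $\zeta\in\bk$ is a root of the $d$-th cyclotomic polynomial. We write $T$ for the free algebra on $x_1,\dots,x_n$ over the base ring, graded by length. We abbreviate
\[ x=x_1,\qquad y=x_n. \]
The length of a word $w$ is $|w|$, and its \emph{content} in $\mathbb{N}^n$ counts the occurrences of each letter. The order $<$ compares words first by length and then lexicographically, with $x_1<\dots<x_n$.

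\section{Preliminaries}

This section supplies a basis of $C_\Phi$ and a way of producing $C_\Phi$-modules.

\subsection{Normal Words}

Let $s_\alpha$ be the sum of all words of content $\alpha$, so that $X^e=\sum_{|\alpha|=e}a^\alpha s_\alpha$. For $|\alpha|=d$, let $\rho_\alpha$ be the coefficient of $a^\alpha$ in $\Phi(X,a)$. It is the sum of $s_\alpha$ and a combination of shorter words.

Let $I_0\subset T$ be the ideal generated by the $s_\alpha$ with $|\alpha|=d$. Then $C_0=T/I_0$ is the Clifford algebra of $t^d$. Let $\Gamma\subset T_2$ be the span of the coefficients of $X^2$.

\begin{definition}
A word $x_{i_1}\cdots x_{i_m}$ is \emph{descending} if $i_1\geq\dots\geq i_m$. A word is \emph{normal} if no $d$ consecutive letters in it form a descending word.
\end{definition}

The largest word in $s_\alpha$ is the descending word $w_\alpha$ of content $\alpha$. For forms over a field of characteristic zero, part (i) below can also be obtained from the theory of $N$-Koszul algebras \cite{HKL,FV,BG}. We give a direct proof, which also yields (ii).

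\begin{prop}\label{prop:basis}
\mbox{}
\begin{itemize}
\item[(i)] Over any commutative ring $R$, the normal words form an $R$-basis of $C_\Phi$. Every word $w$ is equal in $C_\Phi$ to a combination of normal words that are $\leq w$.
\item[(ii)] Let $R=\bk$ and $d\geq3$. Suppose that the largest word occurring in $b\in T$ is normal, begins with $xy$, and ends with $xy$. Then $b\notin I_0+\Gamma T+T\Gamma$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We apply Bergman's diamond lemma \cite[Theorem 1.2]{Be} to the rules $w_\alpha\mapsto w_\alpha-\rho_\alpha$. By that lemma it suffices to check the following. Whenever two leading words overlap to form a word $w$, the two reductions of $w$ differ by an element of
\[ I_{<w}=\operatorname{span}\{u\rho_\alpha v : uw_\alpha v<w\}. \]

Two overlapping descending words form a descending word, so $w=w_\beta$ for some $\beta$. Since $X$ commutes with $\Phi(X,a)$, the product $X^p\,\Phi(X,a)\,X^q$ is the same for all $p,q$ with $p+q+d=|w|$. Let $\sigma$ be the coefficient of $a^\beta$ in it. For fixed $p$ and $q$ we have
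\[ \sigma=\sum u\rho_\alpha v, \]
where the sum is over the triples with $|u|=p$, $|v|=q$ and $uw_\alpha v$ of content $\beta$. Exactly one triple satisfies $uw_\alpha v=w$, and the others satisfy $uw_\alpha v<w$. Hence $u\rho_\alpha v\equiv\sigma$ modulo $I_{<w}$ for every way of writing $w=uw_\alpha v$. This proves (i).

(ii) Adjoin two new letters $\mathsf{l},\mathsf{r}$ to $T$, and impose the coefficients of
\[ X^d,\qquad \mathsf{l}X^2,\qquad X^2\mathsf{r} \]
as relations. Every ambiguity has the form $w$, $\mathsf{l}w$, $w\mathsf{r}$ or $\mathsf{l}w\mathsf{r}$, with $w=w_\beta$ descending. Expand $X^{|w|}=X^pX^eX^q$ as in (i), with $e=d$ or $e=2$. This shows that each multiple of a relation which reduces the ambiguous word is congruent, modulo smaller multiples of relations, to $s_\beta$, $\mathsf{l}s_\beta$, $s_\beta\mathsf{r}$ or $\mathsf{l}s_\beta\mathsf{r}$ respectively. So the irreducible words form a basis of the quotient algebra.

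The word $xy$ is not descending. Thus the largest word of $\mathsf{l}b\mathsf{r}$ is irreducible, and $\mathsf{l}b\mathsf{r}$ is nonzero in the quotient. On the other hand, $\mathsf{l}(I_0+\Gamma T+T\Gamma)\mathsf{r}$ maps to zero.
\end{proof}

For $0\neq c\in C_\Phi$, the \emph{leading word} $\lw(c)$ is the largest normal word occurring in $c$. We put $\deg c=|\lw(c)|$. Two facts will be used repeatedly.
\begin{itemize}
\item If $R$ is a domain and $\lw(c)\lw(c')$ is normal, then $cc'\neq0$ and $\lw(cc')=\lw(c)\lw(c')$.
\item A normal word ending in $x$, followed by a normal word beginning with $y$, is a normal word.
\end{itemize}

\subsection{Twisted Tensor Products}

In this subsection $R=\bk$. The $d$-th cyclotomic polynomial divides the Gaussian binomial coefficients $\binom{d}{j}_q$ for $0<j<d$. Therefore $\zeta^d=1$, and
\begin{equation}\label{eq:binomial}
QP=\zeta PQ\quad\Longrightarrow\quad (P+Q)^d=P^d+Q^d.
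\end{equation}
The next construction is taken from \cite{Ch,BH}.

\begin{lem}\label{lem:root}
Let $\Psi$ be a nonzero form of degree $d$. There are a nonzero finite-dimensional space $W$, a linear form $L$ with coefficients in $\End(W)$, and $G\in\GL(W)$ such that
\[ L^d=\Psi,\qquad G^d=1,\qquad GL=\zeta LG. \]
\end{lem}

\begin{proof}
Suppose first that $\Psi=\prod_{j\in\Z/d\Z}\ell_j$ is a product of linear forms. Take a space with basis $(e_j)_{j\in\Z/d\Z}$, and put $Le_j=\ell_je_{j+1}$ and $Ge_j=\zeta^je_j$.

If $(L',G')$ and $(L'',G'')$ serve for $\Psi'$ and $\Psi''$, then by \eqref{eq:binomial} the pair $(L'\otimes1+G'\otimes L'',\ G'\otimes G'')$ serves for $\Psi'+\Psi''$. Every form is a sum of monomials, so the lemma follows.
\end{proof}

In the following proof we divide a linear root of $\Phi$ by its coefficient of $t$. This step comes from \cite[Section 1]{KMS}.

\begin{prop}\label{prop:transfer}
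There are a nonzero finite-dimensional space $W$, operators $B_1,\dots,B_n\in\End(W)$, and $g\in\GL(W)$ with the following property. For every $C_0$-module $N$ and every $\lambda\in\bk$, the assignment
\[ x_i\longmapsto B_i\otimes1+\lambda\, g\otimes x_i \]
makes $W\otimes N$ a $C_\Phi$-module.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:root} to $\Phi$, and write $L=tL_0+\sum a_iL_i$. Since $\Phi$ is monic, $L_0^d=1$. Put
\[ B_i=-L_0^{-1}L_i,\qquad g=-L_0^{-1}G,\qquad A=\sum_i a_i(B_i\otimes1+\lambda g\otimes x_i). \]
The operator $\widetilde L=L\otimes1+\lambda G\otimes X$ equals $(L_0\otimes1)(t-A)$. Since $X^d=0$ on $N$, formula \eqref{eq:binomial} gives $\widetilde L^{\,d}=\Phi$. It follows that
\[ \Phi=\Big(\sum_j q_jt^j\Big)(t-A) \]
for some $q_j\in\End(W\otimes N)[a]$. So the coefficient of $t^j$ in $\Phi$ is $q_{j-1}-q_jA$, where $q_{-1}=0$. Multiply this on the right by $A^j$ and add over $j$. The sum telescopes, and we obtain $\Phi(A,a)=0$.
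\end{proof}

\section{Construction of Irreducible Representations}

In this section and the next, $d\geq3$. A normal word ending in $y^{d-1}$ cannot be prolonged on the right to a normal word. Likewise, one beginning with $x^{d-1}$ cannot be prolonged on the left. We begin by showing that both obstacles are removed by multiplying with a short word.

\begin{lem}\label{lem:ends}
Let $R$ be a domain and let $0\neq c\in C_\Phi$.
\begin{itemize}
\item[(i)] There is $v\in\{x,xx,yx\}$ such that $cv\neq0$, $\deg(cv)=\deg c+|v|$, and $\lw(cv)$ ends in $x$. If $\deg c>0$, then $\lw(cv)$ and $\lw(c)$ have the same first letter.
\item[(ii)] There is $v'\in\{y,yy,yx\}$ such that $v'c\neq0$, $\deg(v'c)=\deg c+|v'|$, and $\lw(v'c)$ begins with $y$.
\end{itemize}
\end{lem}

\begin{proof}
Put $w=\lw(c)$.

(i) Write $w=uy^i$, where $u$ does not end in $y$ and $0\leq i\leq d-1$. If $i=0$, then $wyx$ is normal and we take $v=yx$. If $1\leq i\leq d-2$, then $wx$ is normal and we take $v=x$.

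Suppose that $i=d-1$. We claim that $\lw(cx)$ is the normal word
\[ \widetilde w=uy^{d-2}xy. \]
The relation with leading word $y^{d-1}x$ expresses $wx$ as $-\widetilde w$ plus smaller words. Now let $w'<w$ be another word occurring in $c$. If $w'$ is shorter than $w$, or differs from $w$ before the last letter, then $w'x<\widetilde w$.

Otherwise $w'=uy^{d-2}z$ for a letter $z<y$. Then $y^{d-2}zx$ is descending of length $d$. So in $C_\Phi$ it is a combination of shorter words and of its other rearrangements. Such a rearrangement either fails to begin with $y^{d-2}$ or equals $y^{d-2}xz$. In both cases it is smaller than $y^{d-2}xy$. This proves the claim.

The word $\widetilde wx$ is normal, so we may take $v=xx$. The assertion about first letters holds because $d-2\geq1$.

(ii) Write $w=x^iu$, where $u$ does not begin with $x$. Take $v'=yx$ if $i=0$, and $v'=y$ if $1\leq i\leq d-2$.

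Suppose that $i=d-1$. Every word of length $|w|$ occurring in $c$ has the form $x^{d-1}u'$ with $u'\leq u$. In $C_\Phi$ the word $yx^{d-1}$ equals $-xyx^{d-2}$ plus smaller words. Hence $\lw(yc)$ is the normal word $xyx^{d-2}u$. The word $yxyx^{d-2}u$ is also normal, so we may take $v'=yy$.
\end{proof}

For the rest of the section $R=\bk$. The next lemma closes a chain into a cycle. The spaces $P_j$ in its proof are the usual minimal realization of a linear functional on the free algebra.

\begin{lem}\label{lem:glue}
Let $\ell\geq2$, and let $b\in T_\ell$ lie outside $I_0+\Gamma T+T\Gamma$. Then there are a $C_0$-module $N$ of dimension at most $4n^{\ell/2}$ and a nonzero $e\in N$ with $be=e$.
\end{lem}

\begin{proof}
Choose a linear functional $\varphi$ on $T_\ell$ which vanishes on $(I_0+\Gamma T+T\Gamma)_\ell$ and satisfies $\varphi(b)=1$. For $0\leq j\leq\ell$ put
\[ P_j=T_j/\{p\in T_j:\varphi(T_{\ell-j}\,p)=0\}. \]
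Then $\dim P_j\leq\min(n^j,n^{\ell-j})$. The space $P_0$ is one-dimensional, spanned by the class $e$ of $1$. The space $P_\ell$ is one-dimensional, spanned by the class of $b$.

Left multiplication by $x_i$ induces maps $P_j\to P_{j+1}$ for $0\leq j<\ell$. Let $X_j$ be the corresponding map induced by $X$. It is a matrix of linear forms in $a$. Since $\varphi$ vanishes on $I_0$, $T\Gamma$ and $\Gamma T$, we have, respectively,
\[ X_{j+d-1}\cdots X_j=0\quad(0\leq j\leq\ell-d),\qquad X_1X_0=0,\qquad X_{\ell-1}X_{\ell-2}=0. \]

Identify $P_\ell$ with $P_0$ by sending the class of $b$ to $e$. Then $N=\bigoplus_{j\in\Z/\ell\Z}P_j$ is a $T$-module in which $be=e$. The restriction of $X^d$ to $P_j$ is a product of $d$ cyclically consecutive maps. If this product does not contain the factor $X_0X_{\ell-1}$, it vanishes by the first relation. If it does, then it contains $X_1X_0X_{\ell-1}$ or $X_0X_{\ell-1}X_{\ell-2}$, because $d\geq3$. It then vanishes by the second or third relation.

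So $N$ is a $C_0$-module. The bound on $\dim N$ follows by summing two geometric series.
\end{proof}

We can now prove Theorem A, with a bound on the dimension.

\begin{thm}\label{thm:separate}
There is a constant $\kappa$, depending only on $\Phi$, such that every nonzero $c\in C_\Phi$ acts nontrivially in an irreducible representation of dimension at most $\kappa\, n^{(\deg c)/2}$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:ends}(ii) to $c$, and then Lemma \ref{lem:ends}(i) to $v'c$. We obtain an element $v'cv$ whose leading word begins with $y$ and ends in $x$. Put $b=xv'cvy$ and $\ell=\deg b$. Then $\ell\leq\deg c+6$, and $\lw(b)$ begins and ends with $xy$.

Write $b$ as a combination of normal words, and let $b_\ell\in T_\ell$ be the part of length $\ell$. By Proposition \ref{prop:basis}(ii), Lemma \ref{lem:glue} applies to $b_\ell$. Let $N$ be the resulting module, and let $\pi_\lambda$ be the representation of $C_\Phi$ on $W\otimes N$ given by Proposition \ref{prop:transfer}. The operator $\pi_\lambda(b)$ is a polynomial in $\lambda$, and
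\[ \pi_\lambda(b)=\lambda^\ell\, g^\ell\otimes b_\ell+(\text{terms of lower degree in }\lambda). \]
The operator $g^\ell\otimes b_\ell$ is not nilpotent, since $g$ is invertible and $b_\ell e=e$.

Let $r=\dim(W\otimes N)$. Then $\pi_\lambda(b)^r$ is a nonzero polynomial in $\lambda$. As $\bk$ is infinite, there is a $\lambda$ for which $\pi_\lambda(b)$ is not nilpotent. So $b$ acts nontrivially on some composition factor of $\pi_\lambda$. Since $b$ lies in the ideal generated by $c$, the same is true of $c$. We may take $\kappa=4n^3\dim W$.
\end{proof}

\begin{example}
Take $n=2$ and $b=xy$ in Lemma \ref{lem:glue}. The chain $P_0,P_1,P_2$ is the exterior algebra on two generators. After its ends are identified, $X$ acts by
\[ \begin{pmatrix} 0&-a_2&a_1\\ a_1&0&0\\ a_2&0&0\end{pmatrix}. \]
This is the classical irreducible plane of nilpotent $3\times3$ matrices; see \cite{MOR} for such spaces.
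\end{example}

\section{Primeness and the Center}

Call a word \emph{closed} if it is normal, begins with $y$, and ends in $x$. A product of closed words is closed, and $yx$ is closed. If $(n,d)\neq(2,3)$, we have a second closed word
\[ u_0=\begin{cases} yyx & \text{if } d\geq4,\\ yx_2yx & \text{if } d=3 \text{ and } n\geq3.\end{cases} \]

\begin{cor}\label{cor:unbounded}
If $R=\bk$ and $(n,d)\neq(2,3)$, then $C_\Phi$ has irreducible representations of arbitrarily large finite dimension.
\end{cor}

\begin{proof}
Neither of $yx$ and $u_0$ is a prefix of the other. So distinct monomials in these two words are distinct normal words, and they generate a free subalgebra of rank two. Thus $C_\Phi$ satisfies no polynomial identity. If the dimensions were bounded by $r$, Theorem A would force $C_\Phi$ to satisfy the identities of $r\times r$ matrices.
\end{proof}

Theorem B is the combination of the next two propositions.

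\begin{prop}
Let $R$ be a domain, and let $c,c'\in C_\Phi$ be nonzero. Then $cwc'\neq0$ for some word $w$ of length at most $4$. In particular, $C_\Phi$ is prime.
\end{prop}

\begin{proof}
Choose $v$ for $c$ and $v'$ for $c'$ as in Lemma \ref{lem:ends}. The word $\lw(cv)\lw(v'c')$ is normal, so $cvv'c'\neq0$.
\end{proof}

\begin{prop}
If $R$ is a domain and $(n,d)\neq(2,3)$, then the center of $C_\Phi$ is $R$.
\end{prop}

\begin{proof}
Suppose that $c$ is central of degree $m>0$. Choose $v$ and $v'$ for $c$ as in Lemma \ref{lem:ends}, and put $u=(yx)^mu_0$. The word $u$ is closed. The words $v$ and $v'$ are normal, $v$ ends in $x$, and $v'$ begins with $y$. Comparing leading words in $(cv)uv'=vu(v'c)$ therefore gives
\[ \lw(cv)\,u\,v'=v\,u\,\lw(v'c). \]
Since $|\lw(cv)|=|v|+m$, the two displayed copies of $u$ are shifted by $m$ places. So the $j$-th and $(j+m)$-th letters of $u$ agree whenever both exist.

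The letters of $u$ in positions $2m+1$ and $2m+2$ form the word $yy$ or $yx_2$ with which $u_0$ begins. This word occurs nowhere else in $u$. But it must also occur in positions $m+1$ and $m+2$, a contradiction.
\end{proof}

\begin{rmk}\label{rmk:zerodiv}
The words $1,x,\dots,x^{d-1}$ are normal, so $C_\Phi$ contains $R[t]/(\Phi(t,1,0,\dots,0))$. For $R=\bk$ this ring has zero divisors. Hence ``prime'' cannot be replaced by ``domain'' in Theorem B.
\end{rmk}

\section{The generic case}

We allow $d\geq2$ again. Theorem C will be reduced to the study of a single graded algebra. Let $I\subset I_0$ be the ideal generated by the $s_\alpha$ of degree $d$ which involve at least two distinct letters. Put $D=T/I$, and write $D_R$ when the base ring needs to be specified. For $i\neq j$ we have
\[ \Big[x_i,\ \sum_{p+q=d-1}x_i^px_jx_i^q\Big]=x_i^dx_j-x_jx_i^d, \]
so each $x_i^d$ is central in $D$. Setting $c_i=x_i^d$ identifies $D_R$ with the Clifford algebra of $t^d-\sum c_ia_i^d$ over $R[c_1,\dots,c_n]$. By Proposition \ref{prop:basis}(i),
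\begin{equation}\label{eq:Dbasis}
\{c^\gamma w:\gamma\in\mathbb{N}^n,\ w\text{ normal}\}\quad\text{is an $R$-basis of }D_R.
\end{equation}

\subsection{Standard Words}

We use a second total order $\prec$ on nonempty words. It is lexicographic, with the convention that a proper prefix of a word is \emph{greater} than the word. A word is \emph{standard} if it is greater than each of its proper nonempty suffixes. These are the Lyndon words for the reversed alphabet. Every word has a unique factorization
\begin{equation}\label{eq:factor}
u_1^{m_1}\cdots u_r^{m_r},\qquad u_1\prec\dots\prec u_r\ \text{standard},\quad m_i\geq1;
\end{equation}
see \cite[Chapter 5]{Lo}. Let $\cL$ be the set of words that are both standard and normal.

\begin{lem}\label{lem:hilbert}
The word \eqref{eq:factor} is normal if and only if every $u_i$ lies in $\cL$, and $m_i<d$ whenever $u_i$ is a letter. Consequently the Hilbert series of $D_\bk$ is
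\[ \prod_{u\in\cL}\frac{1}{1-z^{|u|}}. \]
\end{lem}

\begin{proof}
Let $u\preceq v$ be standard. The first letter of $u$ is at most the first letter of $v$. If $|u|\geq2$, the last letter of $u$ is strictly smaller than its first, by the definition of a standard word. If $u$ is a letter, then either $v=u$ or $v$ begins with a larger letter. So the letters strictly increase at the junction of $u$ and $v$, unless $u=v$ is a letter. This proves the first assertion.

The generating series of normal words is therefore the displayed product multiplied by $(1-z^d)^n$. Now apply \eqref{eq:Dbasis}.
\end{proof}

\begin{lem}\label{lem:compare}
Let $u,v_1,\dots,v_m$ be standard words with $v_i\prec u$ for all $i$. If $|v_1\cdots v_m|=h|u|$ with $h\geq1$, then $v_1\cdots v_m<u^h$.
\end{lem}

\begin{proof}
We compare right-infinite words lexicographically. Let $v\prec u$ be standard, and write $v=u^jv'$, where $u$ is not a prefix of $v'$. The word $v'$ is nonempty, since $v\neq u$ and a proper power is not standard. Moreover $v'\preceq v\prec u$, so $v'$ is not a prefix of $u$. Hence $v'$ and $u$ differ in some position, and at the first such position $v'$ has the smaller letter.

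It follows that $vu^\infty<u^\infty$. By induction on $m$ we get $v_1\cdots v_mu^\infty<u^\infty=u^hu^\infty$, which gives the lemma.
\end{proof}

Now let $R=\bk$. Define $[u]\in T$ for standard words $u$ as follows. Put $[x_i]=x_i$. If $|u|\geq2$, write $u=vw$, where $w$ is the longest proper standard suffix of $u$. Then $v$ is standard, and we put
\[ [u]=[v][w]-\zeta^{|v||w|}[w][v]. \]
Let $T_{\prec u}$ be the subalgebra generated by the $[w]$ with $w\prec u$.

Give $T\otimes T$ the product $(p\otimes q)(p'\otimes q')=\zeta^{|q||p'|}pp'\otimes qq'$ on words. Let $\Delta:T\to T\otimes T$ be the algebra homomorphism with $\Delta(x_i)=x_i\otimes1+1\otimes x_i$. An element $s$ is \emph{primitive} if $\Delta(s)=s\otimes1+1\otimes s$.

We need the following special case of the main theorem of \cite{Kh} and of the lemmas leading up to it. They are stated there for character Hopf algebras, which are obtained from the algebras below by adjoining a group-like element that records the grading.

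\begin{thm}[Kharchenko]\label{thm:kh}
\mbox{}
\begin{itemize}
\item[(i)] The element $[u]$ is the sum of $u$ and a combination of smaller words of the same content.
\item[(ii)] If $v\prec u$ are standard, then $[u][v]-\zeta^{|u||v|}[v][u]\in T_{\prec u}$.
\item[(iii)] Let $J\subset T$ be an ideal generated by homogeneous primitive elements of degree at least $2$. Call a standard word $u$ \emph{hard} if $[u]\notin T_{\prec u}+J$. Then each hard word has a height $h(u)\in\{2,3,\dots,\infty\}$, with $[u]^{h(u)}\in T_{\prec u}+J$ when $h(u)$ is finite, such that the products
\[ [u_1]^{m_1}\cdots[u_r]^{m_r},\qquad u_1\prec\dots\prec u_r\ \text{hard},\quad 0<m_i<h(u_i), \]
form a basis of $T/J$.
\end{itemize}
\end{thm}

\subsection{Proof of Theorem C}

By \eqref{eq:binomial} we have $\Delta(X^d)=X^d\otimes1+1\otimes X^d$. So every $s_\alpha$ of degree $d$ is primitive, and Theorem \ref{thm:kh}(iii) applies to $J=I$.

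\begin{lem}\label{lem:hard}
The hard words for $I$ are exactly the elements of $\cL$, and all of them have infinite height.
\end{lem}

\begin{proof}
We first show that $[u]^h\notin T_{\prec u}+I$ for $u\in\cL$ and $h\geq1$.

Suppose that $u=x_i$. Consider the homomorphism $T\to\bk[x_i]$ that kills the other letters. It kills $I$, and it kills $[w]$ for every standard $w\neq x_i$. So it maps $T_{\prec u}+I$ into $\bk$, and the claim follows.

Suppose that $|u|\geq2$ and $[u]^h-p\in I$ with $p\in T_{\prec u}$. We may take $p$ homogeneous of degree $h|u|$. By Theorem \ref{thm:kh}(i) and Lemma \ref{lem:compare}, the largest word in $[u]^h-p$ is $u^h$. This word is normal by Lemma \ref{lem:hilbert}. Hence $[u]^h-p$ is nonzero in $C_0$ by Proposition \ref{prop:basis}(i), which contradicts $I\subset I_0$.

Thus every element of $\cL$ is hard of infinite height. The ordered monomials in the $[u]$ with $u\in\cL$ are therefore part of the basis in Theorem \ref{thm:kh}(iii). By Lemma \ref{lem:hilbert} they already account for the whole Hilbert series of $D_\bk$. So there are no other hard words.
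\end{proof}

The next argument is the filtration method used by De Concini and Kac \cite{DK} for quantum groups.

\begin{prop}\label{prop:domain}
The algebra $D_\bk$ is a domain.
\end{prop}

\begin{proof}
For $u\in\cL$, let $z_u$ be the image of $[u]$ in $D_\bk$. For a finitely supported function $\mu:\cL\to\mathbb{N}$, let $z^\mu$ be the product of the $z_u^{\mu(u)}$ in increasing order. By Lemma \ref{lem:hard} the $z^\mu$ form a basis. Write $\mu\lhd\nu$ if $\mu(u)<\nu(u)$ at the $\prec$-greatest word $u$ where $\mu$ and $\nu$ differ. This is a total order compatible with addition.

If a standard word $w$ is not in $\cL$, then modulo $I$ the element $[w]$ is a polynomial in the $[w']$ with $w'\prec w$ and $|w'|\leq|w|$. There are finitely many words of bounded length. So by induction the image of $T_{\prec u}$ is generated by the $z_w$ with $w\in\cL$ and $w\prec u$.

We claim that a product of elements $z_u$, taken in any order and with multiplicities $\mu$, is a nonzero multiple of $z^\mu$ plus a combination of $z^\nu$ with $\nu\lhd\mu$. Each degree contains only finitely many $\mu$. So we may use induction on $\mu$ within a fixed degree, and then on the number of inversions in the product.

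If the product is not in increasing order, it contains a factor $z_uz_v$ with $v\prec u$. By Theorem \ref{thm:kh}(ii), this factor is $\zeta^{|u||v|}z_vz_u$ plus a homogeneous polynomial in the $z_w$ with $w\prec u$. The first term gives a product with fewer inversions. Each of the other terms lowers the multiplicity of $u$ and leaves the multiplicities of all greater words unchanged. The claim follows.

Now let $p$ and $q$ be nonzero, with greatest monomials $z^\mu$ and $z^\nu$. By the claim, $z^{\mu+\nu}$ has nonzero coefficient in $pq$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\widetilde C$ be the Clifford algebra of $\Phi-\sum c_ia_i^d$ over $R[c_1,\dots,c_n]$. Filter it by giving $R$ degree $0$, each $x_i$ degree $1$, and each $c_i$ degree $d$. The parts of highest degree in its defining relations are the relations of $D_R$. So there is a surjection $D_R\to\operatorname{gr}\widetilde C$.

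Reduction to normal words does not raise degrees. By Proposition \ref{prop:basis}(i), the classes of the $c^\gamma w$ with $w$ normal therefore form an $R$-basis of $\operatorname{gr}\widetilde C$. Comparing with \eqref{eq:Dbasis}, we see that the surjection is an isomorphism.

Let $\bk$ be an algebraic closure of the fraction field of $R$. By \eqref{eq:Dbasis} we have $D_R\subset D_\bk$. So $\operatorname{gr}\widetilde C$ is a domain by Proposition \ref{prop:domain}, and hence so is $\widetilde C$.

For the generic form, take $R$ to be the polynomial ring on the coefficients of the monomials other than $a_1^d,\dots,a_n^d$.
\end{proof}

\begin{rmk}
For $d=2$ and $\operatorname{char}\bk\neq2$, the results of \cite{AL} allow $a_1^2,\dots,a_n^2$ to be replaced by any system of quadrics without base points. We do not know whether the analogous statement holds for $d\geq3$.
\end{rmk}

\end{document}
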